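\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bK}{\mathbf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title[The sharp KLS constant modulo polynomials]{The sharp constant in the KLS inequality, modulo polynomials of bounded degree}
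\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that isotropic log-concave measures satisfy the Poincar\'e inequality with constant $4+\eps$ on the functions orthogonal to all polynomials of degree at most $d$, where $d$ depends on $\eps$ but not on the dimension. The number $4$ is optimal. The proof rests on a Poincar\'e inequality in which the direction of an exponential tilt is replaced by annihilation operators.

\medskip\noindent
\textbf{Keywords.} KLS inequality, log-concave measures, sharp constants, spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

How large can the Poincar\'e constant of an isotropic log-concave measure be? Write $\cC_n$ for the set of probability measures on $\RR^n$ with a log-concave density, barycenter zero and identity covariance. The Poincar\'e constant $C_P(\mu)$ is the least $C$ such that
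$$ \Var_\mu(f)\le C\int |\nabla f|^2\,d\mu $$
for all locally Lipschitz $f\in L^2(\mu)$. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured, in an equivalent isoperimetric form, that $C_P$ is bounded on $\cC_n$ uniformly in $n$.

Eldan's stochastic localization \cite{Eldan} led to a series of improving estimates \cite{LV,Chen,KL}, and then to Klartag's bound $C_P(\mu)\le C\log n$ \cite{Kl}. Letwin \cite{Letwin} replaced $\log n$ by $\sqrt{\log n}$, building on the sharp thin-shell inequality of Chen and Klartag \cite{CK}. The conjecture was proved in 2026 by Balasubramanian and Kasiviswanathan \cite{BK}, by Bizeul, Klartag and Lehec \cite{BKL} and by Song and Zhang \cite{SZ}. The first of these papers gives
\begin{equation}\label{KLS25}
C_P(\mu)\le 25\qquad(\mu\in\cC_n).
\end{equation}
E.~Milman \cite{Mil} presents a short proof of the conjecture by means of the moment map, and indicates that $25$ can be lowered to $16$.

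The sharp constant is not known. A conjecture in \cite{Mil} would give $C_P(\mu)\le5$, which is best possible by examples of Bizeul reported there. In that prediction, $5=4+1$. The $1$ is contributed by the linear functions, and the $4$, which is the Poincar\'e constant of the exponential law, by all other functions. We prove that $4$ is the correct constant once the polynomials of bounded degree are set aside.

\begin{theorem}\label{thm1}
For every $\eps>0$ there exists $d=d(\eps)$ with the following property. For all $n\ge 1$, all $\mu\in\cC_n$ and all locally Lipschitz $f\in L^2(\mu)$,
$$ \min_{\deg p\le d}\ \int (f-p)^2\,d\mu\ \le\ (4+\eps)\int|\nabla f|^2\,d\mu, $$
where the minimum runs over polynomials on $\RR^n$. If $4+\eps$ is replaced by a number smaller than $4$, the statement fails for every $d$ and every $n$.
\end{theorem}

By the min-max principle, the spectrum of the Laplacian associated with $\mu$ below $1/(4+\eps)$ thus consists of at most $\binom{n+d}{d}$ eigenvalues. For the exponential law the essential spectrum starts at $1/4$.

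Theorem \ref{thm1} follows from a quantitative dual statement. The \emph{Appell tensors} $P_j(x)$ of $\mu$ are the symmetric tensors defined, for small $\theta\in\RR^n$, by
$$ \frac{e^{\theta\cdot x}}{\int e^{\theta\cdot y}\,d\mu(y)}=\sum_{j\ge0}\la P_j(x),\theta^{\otimes j}\ra . $$
The entries of $P_j$ are polynomials of degree $j$, and $P_1(x)=x$. For $g\in L^2(\mu)$ of mean zero, $\|g\|_{H^{-1}(\mu)}$ is the supremum of $\int fg\,d\mu$ over locally Lipschitz $f\in L^2(\mu)$ with $\int|\nabla f|^2d\mu\le1$.

\begin{theorem}\label{thm2}
For every $\eps>0$ there exist $d$ and $Y$ such that for all $n\ge1$, all $\mu\in\cC_n$ and all $g\in L^2(\mu)$ of mean zero,
$$ \|g\|_{H^{-1}(\mu)}^2\le(4+\eps)\int g^2\,d\mu+Y\sum_{j=1}^d\Big|\int gP_j\,d\mu\Big|^2 . $$
\end{theorem}

Milman's conjecture would give this with $\eps=0$ and $d=Y=1$. We do not prove that, and we do not lower the numerical bound on $C_P(\mu)$ itself. What is improved is the constant in front of the main term, which goes from the values above to the optimal one. The proof uses (\ref{KLS25}).

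Here is the heuristic behind the argument. A function that is orthogonal to polynomials of low degree and has a small Rayleigh quotient should live far out in a tail of $\mu$. There it should look like a slowly varying multiple of $e^{\xi\cdot x}$, where $|\xi|^2$ is the Rayleigh quotient. If $|\xi|<1/2$, then self-concordance \cite{BE} bounds the covariance of the tilt of $\mu$ by $e^{2\xi\cdot x}$. This tilt then has a spectral gap, which leaves no room for such a function. The difficulty is that in high dimension a function like $\sum_i f(x_i)$ has no single direction $\xi$. Its derivatives of high order do record the direction, however, in their tensor indices.

Our new ingredient, Proposition \ref{twist} in Section \ref{sec2}, is a Poincar\'e inequality in which $\xi$ is the operator that contracts a tensor index. In high rank this operator nearly commutes with its adjoint, as in Bogoliubov's treatment of a Bose gas. In Section \ref{sec3} we deduce the two theorems.

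We borrow two tools from \cite{BK}. One is the calculus of iterated primitives, together with its curvature inequality. The other is the device of optimizing jointly over the measure and the test function, and then applying an infinitesimal step of stochastic localization. Estimates in terms of Appell polynomials or high-order cumulants are common to \cite{BK,BKL,SZ}.

\smallskip
We write $\Sym^j$ for the symmetric $j$-tensors on $\RR^n$, and $\Sym$ for symmetrization. Single bars denote Euclidean and Hilbert--Schmidt norms, and double bars denote $L^2(\mu)$-norms and operator norms. All spaces are real. A family $(\phi_a)_{a=1}^n$ in a Hilbert space $\cK$ is regarded as a vector in $\RR^n\otimes\cK$, so that $\la\phi,\psi\ra=\sum_a\la\phi_a,\psi_a\ra$. The letter $C$ denotes universal constants.

\section{A Poincar\'e inequality with an operator-valued tilt}\label{sec2}

Let $\mu\in\cC_n$. For a function $G$ with values in a Hilbert space $\cK$, define two elements of $\Sym^j\otimes\cK$ by
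$$ c_j(G)=\int P_j\otimes G\,d\mu,\qquad m_j(G)=\int\nabla^jG\,d\mu , $$
the second one only when $G$ is a polynomial. Thus $c_j(G)$ is the $j$-th Taylor coefficient of the mean of $G$ under the tilt by $e^{\theta\cdot x}$. For $j\ge1$ and $T\in\Sym^j\otimes\cK$, the function $\la P_j,T\ra$ has mean zero. Its gradient is $\la P_{j-1},T\ra$, where only $j-1$ indices are contracted. Hence (\ref{KLS25}) and duality give
\begin{equation}\label{appell}
\|\la P_j,T\ra\|\le5^j|T|,\qquad |c_j(G)|\le5^j\|G\|,
\end{equation}
and every polynomial satisfies $G=\sum_j\la P_j,m_j(G)\ra$. By (\ref{appell}) and isotropy, for every family $\psi=(\psi_a)$,
\begin{equation}\label{cum}
\Big|\sum_a c_l(x_a)\otimes\psi_a\Big|\le5^l|\psi| .
\end{equation}

Let $K_{abc}=\int x_ax_bx_c\,d\mu$. Write $K_a$ for the matrix $(K_{abc})_{b,c}$, and $K(x)=\sum_ax_aK_a$. On $\Sym^j$, let $\bK_a$ be the sum of the actions of $K_a$ on the $j$ indices. Since $K_a=2c_2(x_a)$, the bound (\ref{cum}) implies
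\begin{equation}\label{Kbounds}
\Big\|\sum_aK_a^2\Big\|\le C,\qquad \Big\|\sum_a\bK_a^2\Big\|\le Cj^2,\qquad
\Big|\sum_{a,b,c}K_{abc}\la\phi_a,\psi_{bc}\ra\Big|\le C|\phi|\,|\psi| .
\end{equation}
The next two lemmas are proved in the Appendix. The first is the source of the number $4$. It follows from the argument of Chen and Klartag \cite{CK}, in the anisotropic form due to Letwin \cite{Letwin} and Bizeul \cite{Biz}.

\begin{lemma}\label{flip}
For every symmetric matrix $U$ we have $\sum_a\Tr(K_aUK_aU)\le4|U|^2$.
\end{lemma}

\begin{lemma}\label{depth}
Let $D\ge1$, and let $H$ be a polynomial of degree at most $D$ with values in $\RR^n\otimes\cK$. If $\|H\|\le1$ and $|m_j(H)|\le10^D$ for all $j$, then $\|K(x)H\|\le CD$.
\end{lemma}

Let $\cF=\bigoplus_{r\ge0}\Sym^r$, and call $\Sym^r$ its $r$-th \emph{level}. Given $h>0$, define the annihilation operators $Z_1,\dots,Z_n$ by
$$ Z_aF=\sqrt{hr}\;F(e_a,\cdot)\qquad(F\in\Sym^r). $$
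They commute with each other, and $Z_aZ_b^*-Z_b^*Z_a=h\delta_{ab}$. The operator $N=\sum_aZ_a^*Z_a$ equals $hr$ on level $r$. For $\psi\in\Sym^j\otimes\Sym^r$ put
\begin{equation}\label{create}
Z^{*j}\cdot\psi=\sum_{a_1,\dots,a_j} Z^*_{a_1}\cdots Z^*_{a_j}\psi_{a_1\dots a_j}=\sqrt{h^j(r+1)\cdots(r+j)}\ \Sym\psi .
\end{equation}
For an $\cF$-valued polynomial $G$ we define
$$ \cT G=\nabla G-ZG=(\partial_aG-Z_aG)_{a=1}^n,\qquad S_jG=Z^{*j}\cdot c_j(G)\in\cF . $$
In particular $S_0G=\int G\,d\mu$.

\begin{proposition}\label{twist}
For every $0<\sigma_*<1/4$ there exist $c_*>0$, $d_*$ and $k_*$ with the following property. Let $k\ge k_*$, $0<h\le e^{-\sqrt k}$, $n\ge 1$ and $\mu\in\cC_n$. Let $G$ be a polynomial of degree at most $2k$ with values in the levels $r\le\sigma_*/h$ of $\cF$. Then
$$ c_*\|G\|^2\le\|\cT G\|^2+\sum_{j=0}^{d_*}|S_jG|^2+e^{-k^2}\sum_j|m_j(G)|^2 . $$
\end{proposition}

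The rest of this section is devoted to the proof. Fix $\bar\sigma\in(\sigma_*,1/4)$. Two numbers $\tau_1,y\ge1$, depending only on $\bar\sigma$, will be chosen at the end. Put $d=\lceil4ye^{\tau_1}\rceil$ and $D=\lceil4k^2e^{\tau_1}\rceil$. For $0\le\tau\le\tau_1$ put
$$ \lambda=e^{-\tau},\quad Y=\exp(ye^\tau),\quad \kappa=k^2e^{\tau_1-\tau},\quad \omega_j=Y\cdot100^{-j},\quad w_j=100^{j-\kappa}, $$
and consider the quadratic forms
$$ \cL(G)=\sum_{j=0}^d\omega_j|S_jG|^2,\qquad \cU(G)=\sum_{j=0}^Dw_j|m_j(G)|^2,\qquad Q_0(G)=\|\cT G\|^2+\cL(G)+\cU(G). $$
Let $\cX$ be the finite-dimensional space of polynomials of degree at most $D$ with values in the levels $r\le r_1:=\lfloor1/h\rfloor$. Define
\begin{equation}\label{defsigma}
\sigma(\tau)=\min\big\{\lambda^{-1}Q_0(G)+\|ZG\|^2\ ;\ \mu\in\cC_n,\ G\in\cX,\ \|G\|=1\big\}.
\end{equation}
The minimum is attained, because $\cC_n$ is weakly compact and all moments are continuous on it. The function $\sigma$ is nondecreasing. By (\ref{KLS25}) we have $\|G\|^2\le50(\|\cT G\|^2+\|ZG\|^2)+|S_0G|^2$, so $\sigma(0)\ge1/50$. Our aim is to show that $\sigma(\tau_1)>\bar\sigma$.

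Fix $\tau$ with $\sigma=\sigma(\tau)\le\bar\sigma$, and a minimizing pair $(\mu,G)$. Write $R=\cT G$ and
$$ Q(F)=Q_0(F)+\lambda\la(N-\sigma)F,F\ra . $$
We use the same letters for the associated bilinear forms, which make sense for all polynomials with values in finitely many levels. Then $Q\ge0$ on $\cX$, and
\begin{equation}\label{EL}
Q(G,F)=0\qquad(F\in\cX).
\end{equation}
Moreover $Q_0(G)\le1/4$ and $\|ZG\|^2\le1/4$.

In this section, the constants in $O(\cdot)$ may depend on $\tau_1$ and $y$. The symbol $o(1)$ denotes a quantity that tends to zero as $k\to\infty$, for fixed $\tau_1$ and $y$. Both are uniform in $n$, $\tau$ and $h\le e^{-\sqrt k}$. For example, $D\sqrt h=o(1)$. We take $k$ so large that the square root in (\ref{create}) is at most $2$ for $j\le d+1$ and $r\le r_1+d+1$.

\begin{lemma}\label{apriori}
The minimizer has the following properties.
\begin{enumerate}
\item[(a)] $\|K(x)R\|\le CD$.
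\item[(b)] $|m_j(G)|=O(5^j/w_j)$ for $j\le D$. Moreover, $25^j/w_j\le(0.8)^j$ for $j\ge4\kappa$.
\item[(c)] $\|NG\|^2\le\sigma\|ZG\|^2+o(1)$, and the components of $G$ and $R$ in the top level $r_1$ have norm $O(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cU(G)\le1/4$, we have $|m_j(G)|\le10^{\kappa}/2$. Also $m_j(R)=m_{j+1}(G)-Zm_j(G)$. Thus (a) follows from Lemma \ref{depth}.

For (b), apply (\ref{EL}) with $F=\la P_j,m_j(G)\ra$. Then $\cU(G,F)=w_j|m_j(G)|^2$. The other terms of $Q(G,F)$ are $O(\|F\|+\|\nabla F\|)=O(5^j|m_j(G)|)$. The second assertion holds because $100^{1/4}/4<0.8$.

For (c), let $\chi=(N-\sigma)_+$ and $\chi_1=(N+h-\sigma)_+$. Then $\cT\chi^2G=\chi^2R-(\chi_1^2-\chi^2)ZG$, and $0\le\chi_1^2-\chi^2\le2h\chi+h^2$. Distinct levels are orthogonal for $\cL$ and for $\cU$. Hence (\ref{EL}) with $F=\chi^2G$ gives
$$ \|\chi R\|^2+\lambda\la\chi^3G,G\ra\le2h\|\chi R\|+h^2 . $$
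So $\|\chi R\|\le3h$ and $\la\chi^3G,G\ra=O(h^2)$. On the top level we have $\chi\ge1/2$, and on all levels $r\le r_1$ we have $N^2\le\sigma N+\chi$. This proves (c).
\end{proof}

We next use variations of $G$ that act only on $\cF$. Put
$$ M_a=\sum_{b,c}K_{abc}Z_b^*Z_c,\qquad W_a=\sum_{b,c}K_{abc}Z_bZ_c . $$
The operator $M_a$ is symmetric, and it equals $h\bK_a$ on each level. Lemma \ref{flip} says that $\sum_aK_a\otimes K_a\le4$ as a quadratic form on $\Sym^2$. Hence $\sum_aM_a^2\le4N^2+ChN$, and Lemma \ref{apriori}(c) yields
\begin{equation}\label{two}
\la ZG,MG\ra\le2\sqrt\sigma\,\|ZG\|^2+o(1).
\end{equation}

Let $S_{j,a}G=jZ^{*(j-1)}\cdot c_j(G)(e_a,\cdot)$ be the formal derivative of $S_jG$ with respect to $Z_a^*$, and let $S_{j,ab}$ be the second formal derivative. These maps and $S_j$ commute with each $Z_b^*$, and
\begin{equation}\label{Scomm}
Z_aS_j=S_jZ_a+hS_{j,a},\qquad Z_bS_{j,a}=S_{j,a}Z_b+hS_{j,ab},\qquad \sum_aZ_a^*S_{j,a}=jS_j .
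\end{equation}
For $j\le d+1$ and $F\in\cX$, we get $|S_jF|\le2\cdot5^j\|F\|$ from (\ref{appell}). Likewise the families $(S_{j,a}F)_a$ and $(S_{j,ab}F)_{a,b}$ have norm $O(\|F\|)$. The following quantities will appear when we vary the measure:
$$ X_j=\sum_{a,b,c}K_{abc}\la Z_b^*S_{j,c}G,S_jZ_aG\ra,\qquad X_j'=\sum_{a,b,c}K_{abc}\la S_jG,Z_b^*S_{j,c}Z_aG\ra, $$
$$ \Theta=\frac12\la R,MG+WG\ra-\frac12\sum_{j=0}^d\omega_j(X_j+X_j'). $$

\begin{lemma}\label{fock}
We have
$$ \sum_aQ(Z_aG)=O(h),\qquad \la R,ZG\ra\ge\lambda\|ZG\|^2-O(h),\qquad \Theta=\lambda\la ZG,MG\ra+O(\sqrt h). $$
\end{lemma}

\begin{proof}
For $V\in\{Z,M,W\}$ put
$$ \Xi(V)=\la R,VG\ra-\sum_{j=0}^d\omega_j\sum_a\la S_{j,a}G,S_jV_aG\ra . $$
Reordering the factors by (\ref{Scomm}) gives
\begin{equation}\label{XX}
X_j=\sum_c\la S_{j,c}G,S_jW_cG\ra+O(h),\qquad X'_j=\sum_c\la S_{j,c}G,S_jM_cG\ra+O(h).
\end{equation}
Indeed, each error term is $h$ times the contraction of $K_{abc}$ with one of
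$$ \la S_{j,c}G,S_{j,b}Z_aG\ra,\qquad \la S_{j,b}G,S_{j,c}Z_aG\ra,\qquad \la S_jZ_bG,S_{j,ca}G\ra, $$
and the last bound in (\ref{Kbounds}) applies. Thus $\Theta=\frac12(\Xi(M)+\Xi(W))+O(h)$.

We have $\cT_bZ_a^*=Z_a^*\cT_b-h\delta_{ab}$ and $NZ_a=Z_a(N-h)$. Together with (\ref{Scomm}), these give
\begin{equation}\label{idA}
\sum_aQ(Z_aG,V_aG)=Q\Big(G,\sum_aZ_a^*V_aG\Big)+h\,\Xi(V)-h\lambda\la ZG,VG\ra .
\end{equation}
Take $V=Z$. The first term on the right vanishes by (\ref{EL}), and the first assertion follows. The left-hand side is nonnegative, so $\Xi(Z)\ge\lambda\|ZG\|^2$. By (\ref{Scomm}), $\sum_a\la S_{j,a}G,S_jZ_aG\ra=j|S_jG|^2-O(h)$. This gives the second assertion.

Now let $\Gamma$ be $\cT$ or $S_j$, and write $\Gamma'_a=[\Gamma,M_a]$ and $\Gamma''_a=[\Gamma'_a,M_a]$. Explicitly,
$$ \cT_a'=-hK_aZ,\qquad (S_j)'_a=-h\,Z^{*j}\cdot\bK_ac_j=-h\sum_{b,c}K_{abc}Z_b^*S_{j,c}, $$
while $\cT''_a=-h^2K_a^2Z$ and $(S_j)''_a=h^2Z^{*j}\cdot\bK_a^2c_j$. Since $M_a$ is symmetric,
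\begin{align*}
\la\Gamma M_aG,\Gamma M_aG\ra-\la\Gamma G,\Gamma M_a^2G\ra&=\la\Gamma_a'G,\Gamma'_aG\ra-\la\Gamma G,\Gamma''_aG\ra,\\
\la\Gamma Z_aG,\Gamma M_aG\ra-\la\Gamma M_aZ_aG,\Gamma G\ra&=\la\Gamma Z_aG,\Gamma_a'G\ra-\la\Gamma'_aZ_aG,\Gamma G\ra .
\end{align*}
The remaining terms of $Q$ commute with $M_a$. Both $M_a^2G$ and $M_aZ_aG$ belong to $\cX$. We sum over $a$ and use (\ref{EL}), (\ref{Kbounds}) and (\ref{XX}) to obtain
\begin{equation}\label{idB}
\sum_aQ(M_aG)=O(h^2),\qquad \sum_aQ(Z_aG,M_aG)=h\big(\Xi(W)-\Xi(M)\big)+O(h^2).
\end{equation}
Since $Q\ge0$ on $\cX$, the Cauchy--Schwarz inequality shows that $\sum_aQ(Z_aG,M_aG)=O(h^{3/2})$. Hence $\Xi(W)=\Xi(M)+O(\sqrt h)$.

Finally, take $V=M$ in (\ref{idA}). The polynomial $\sum_aZ_a^*M_aG$ belongs to $\cX$ except for its component $\Psi$ in level $r_1+1$. The norm of $\Psi$ is at most $C$ times the norm of the top component of $G$. We have $Q(G,\Psi)=-\la R,Z\Psi\ra$, and only the top component of $R$ enters here. By Lemma \ref{apriori}(c), $Q(G,\Psi)=O(h^2)$. Therefore $\Xi(M)=\lambda\la ZG,MG\ra+O(\sqrt h)$, and the third assertion follows.
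\end{proof}

It remains to vary the measure. For small $\theta\in\RR^n$ and $s\ge0$, let $\mu_{\theta,s}$ be the probability measure proportional to $e^{\theta\cdot x-s|x|^2/2}\mu$. Let $b$ be its barycenter and $A$ its covariance. The map $x\mapsto A^{-1/2}(x-b)$ carries $\mu_{\theta,s}$ to a measure in $\cC_n$, and it carries $\cX$ to itself. Let $Q_{\theta,s}$ be the form $Q$ of that measure, with the same value of $\sigma$, written in the original coordinates. By (\ref{defsigma}), $Q_{\theta,s}\ge0$ on $\cX$.

Explicitly, $Q_{\theta,s}$ is obtained from $Q$ by integrating against $\mu_{\theta,s}$ and by making the replacements
$$ \cT\to A^{1/2}\nabla-Z,\quad c_j(F)\to(A^{-1/2})^{\otimes j}\,\frac{\nabla_\theta^j}{j!}\int F\,d\mu_{\theta,s},\quad m_j(F)\to(A^{1/2})^{\otimes j}\int\nabla^jF\,d\mu_{\theta,s}. $$
Write $\delta_a=\partial/\partial\theta_a$ and $\cG=\partial/\partial s+\frac12\Delta_\theta$, both evaluated at $(0,0)$. Put
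$$ \mathcal I=\sum_a\delta_aQ_{\theta,s}(G,Z_aG). $$

\begin{lemma}\label{second}
$\mathcal I=o(1)$.
\end{lemma}

\begin{proof}
For $t\in\RR$, the function $Q_{\theta,s}(G+t\sum_a\theta_aZ_aG)$ is nonnegative and vanishes at $(0,0)$. Applying $\cG$ gives
$$ 0\le\cG Q_{\theta,s}(G)+2t\,\mathcal I+t^2\sum_aQ(Z_aG). $$
By Lemma \ref{fock}, it suffices to show that $\cG Q_{\theta,s}(G)=O(D^2)$.

We have the product rule $\cG(uv)=u\,\cG v+v\,\cG u+\sum_a\delta_au\,\delta_av$. For any polynomial $\psi$,
$$ \delta_a\int\psi\,d\mu_{\theta,s}=\int x_a\psi\,d\mu,\qquad \cG\int\psi\,d\mu_{\theta,s}=0 . $$
Hence $\delta_aA=K_a$ and $\cG A=-\mathrm{Id}$. It follows that $\delta_a(A^{\pm1/2})^{\otimes j}=\pm\bK_a/2$ and, by (\ref{Kbounds}), that $\|\cG(A^{\pm1/2})^{\otimes j}\|\le Cj^2$. The term $\lambda\la(N-\sigma)G,G\ra$ contributes zero, and we treat the other three in turn.

The term $\|\cT G\|^2$ contributes
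$$ 2\la R,(\cG A^{1/2})\nabla G\ra+\frac14\sum_a\|K_a\nabla G\|^2+\la K(x)R,\nabla G\ra . $$
This is at most $CD$ in absolute value, by Lemma \ref{apriori}(a) and since $\|\nabla G\|\le1$.

For $\cL$, let $u=\int G\,d\mu_{\theta,s}$. Then $(\partial_s+\frac12\Delta_\theta)u=-b\cdot\nabla_\theta u$. At $s=0$ the Taylor coefficients of $u$ and $b_a$ are $c_j(G)$ and $c_l(x_a)$. Comparing coefficients and using (\ref{appell}) and (\ref{cum}), we see that $\cG\nabla_\theta^ju$ and the family $(\delta_a\nabla_\theta^ju)_a$ have norm $O(1)$ for $j\le d$. By (\ref{Kbounds}), $\cL$ contributes $O(1)$.

For $\cU$, abbreviate $m_j=m_j(G)$, and let $\dot m_j$ be the family $\dot m_{j,a}=\int x_a\nabla^jG\,d\mu$. By Bessel's inequality and (\ref{appell}), $|\dot m_j|\le\sum_{l\ge1}5^l|m_{j+l}|$. Since $w_j=100^{-l}w_{j+l}$, this gives
\begin{equation}\label{mdot}
\sum_jw_j|\dot m_j|^2\le\cU(G).
\end{equation}
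The contribution of $\cU$ is therefore at most $C\sum_jw_j(j^2|m_j|^2+|\dot m_j|^2)\le CD^2$ in absolute value.
\end{proof}

\begin{lemma}\label{first}
With a universal constant $C$,
$$ \mathcal I\le-\la R,ZG\ra+\Theta+C\Big(\|R\|^2+\cL(G)\log Y+\kappa\,\cU(G)+\frac1Y\Big)+o(1). $$
\end{lemma}

\begin{proof}
Let $\Phi=\sum_ax_aZ_aG$. This polynomial belongs to $\cX$ after subtraction of $\Phi'=\la P_{D+1},m_{D+1}(\Phi)\ra$. We have $|m_{D+1}(\Phi)|\le(D+1)|m_D|$ and $\cU(G,\Phi')=0$. By (\ref{EL}) and Lemma \ref{apriori}(b),
$$ Q(G,\Phi)=Q(G,\Phi')=O(D\,25^D/w_D)=o(1). $$
We now compute $\mathcal I-Q(G,\Phi)$ term by term. The term $\lambda\la(N-\sigma)\cdot,\cdot\ra$ contributes zero.

\smallskip
\emph{The term $\|\cT\cdot\|^2$.} Its contribution to $\mathcal I$ is
$$ \sum_a\Big[\la R,x_aZ_aR\ra+\frac12\la K_a\nabla G,Z_aR\ra+\frac12\la R,K_aZ_a\nabla G\ra\Big]. $$
On the other hand, $\cT\Phi=\sum_ax_aZ_aR+ZG$. Substituting $\nabla G=R+ZG$, we find that the difference is
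$$ -\la R,ZG\ra+\frac12\la R,MG+WG\ra+\sum_a\la K_aR,Z_aR\ra . $$
The last sum is at most $C\|R\|^2$.

\smallskip
\emph{The term $\cL$.} The derivative $\delta_a$ of the map $S_j$ is $S_{j+1,a}-\frac12\sum_{b,c}K_{abc}Z_b^*S_{j,c}$. For any $F$ we have $\int x_aF\,d\mu_{\theta,0}=(\partial_{\theta_a}+b_a)\int F\,d\mu_{\theta,0}$, and therefore
$$ S_j\Phi=\sum_aS_{j+1,a}Z_aG+\sum_{l=1}^j\sum_a\big(Z^{*l}\cdot c_l(x_a)\big)S_{j-l}Z_aG . $$
The first sum cancels in the difference. What is left is the sum over $j\le d$ of $\omega_j$ times
$$ \sum_a\la S_{j+1,a}G,S_jZ_aG\ra-\sum_{l=1}^j\sum_a\big\la S_jG,\big(Z^{*l}\cdot c_l(x_a)\big)S_{j-l}Z_aG\big\ra-\frac12(X_j+X_j'). $$
The last term completes $\Theta$. By (\ref{Scomm}) and (\ref{cum}), the first two terms are together at most
$$ (j+1)|S_{j+1}G|\,|S_jG|+4\sum_{l=1}^j5^l|S_jG|\,|S_{j-l}G|+O(h). $$
After summation against $\omega_j$, the middle expression is at most $4\cL(G)$. For the first expression we split the sum at $j_0=\lceil4\log Y\rceil\le d$. The terms with $j<j_0$ give at most $10j_0\,\cL(G)$. For the others we use $|S_jG|\le2\cdot5^j$, and get at most $20Y\sum_{j\ge j_0}(j+1)4^{-j}\le C/Y$.

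\smallskip
\emph{The term $\cU$.} The derivative $\delta_a$ of $m_j$ is $\dot m_{j,a}+\frac12\bK_am_j$. Also $m_j(\Phi)=\sum_aZ_a\dot m_{j,a}+j\Sym(Zm_{j-1})$, where the symmetrization is in the $j$ derivative indices. The difference is
$$ \sum_{j=0}^Dw_j\Big[\la\dot m_j,Zm_j\ra+\sum_a\la\bK_am_j,Z_am_j\ra-j\la m_j,Zm_{j-1}\ra\Big]. $$
By (\ref{Kbounds}) and (\ref{mdot}), this is at most $C\sum_j(j+1)w_j|m_j|^2$. The terms with $j<4\kappa$ give at most $C\kappa\,\cU(G)$. By Lemma \ref{apriori}(b), the others give $O\big(\sum_{j\ge4\kappa}(j+1)(0.8)^j\big)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Combining Lemmas \ref{fock}, \ref{second} and \ref{first} with (\ref{two}), we obtain
$$ \lambda(1-2\sqrt\sigma)\|ZG\|^2\le C\big(\|R\|^2+\cL(G)\log Y+\kappa\,\cU(G)+1/Y\big)+o(1). $$
We have $\lambda\|ZG\|^2=\lambda\sigma-Q_0(G)$ and $\lambda Y\ge e^y$. At a point where $\sigma$ is differentiable, its derivative equals the $\tau$-derivative of the expression in (\ref{defsigma}) at the minimizer. That is,
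$$ \sigma'(\tau)=\lambda^{-1}\big[Q_0(G)+\cL(G)\log Y+\kappa\,\cU(G)\log100\big]. $$
Consequently, there is a universal $C_0$ such that for almost every $\tau$ with $\sigma(\tau)\le\bar\sigma$,
\begin{equation}\label{ode}
\sigma(1-2\sqrt\sigma)\le C_0\,\sigma'(\tau)+C_0e^{-y}+o(1).
\end{equation}
The left-hand side is at least $\gamma:=(1-2\sqrt{\bar\sigma})/50$. Choose $y\ge1$ with $C_0e^{-y}\le\gamma/4$, and let $\tau_1=\max(1,C_0/\gamma)$. Then choose $k_*\ge4$ so that the term $o(1)$ is at most $\gamma/4$ for $k\ge k_*$.

If $\sigma(\tau_1)\le\bar\sigma$, then $\sigma'\ge\gamma/(2C_0)$ almost everywhere in $[0,\tau_1]$. This gives $\sigma(\tau_1)\ge1/2$, which is absurd. Hence $\sigma(\tau_1)>\bar\sigma$.

Now let $\mu$ and $G$ be as in the proposition. Then $G\in\cX$ and $\|ZG\|^2\le\sigma_*\|G\|^2$. At $\tau=\tau_1$ we therefore have $Q_0(G)\ge e^{-\tau_1}(\bar\sigma-\sigma_*)\|G\|^2$. For this value of $\tau$ we have $\kappa=k^2$, so $w_j\le e^{-k^2}$ for $j\le2k$. The proposition follows with $d_*=d$ and $c_*=e^{-\tau_1}(\bar\sigma-\sigma_*)/Y$.
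\end{proof}

\section{The constant four}\label{sec3}

Call $\mu=e^{-V}dx\in\cC_n$ \emph{regular} if $V$ is smooth, its derivatives grow at most polynomially, and $a\,\mathrm{Id}\le\nabla^2V\le a^{-1}\mathrm{Id}$ for some $a>0$. Regular measures are weakly dense in $\cC_n$; see the proof of \cite[Lemma 2.1]{Kl}. For such $\mu$ we use the following construction from \cite{BK}.

A field $F\in L^2(\mu;\Sym^r)$ is \emph{compatible} if its distributional gradient is a symmetric tensor of rank $r+1$. Let $\cH_r$ be the space of compatible fields of rank $r$ and mean zero, and let $\cH=\bigoplus_{r\ge0}\cH_r$. Every $F\in\cH_{r+1}$ is the gradient of a unique $JF\in\cH_r$, and we set $J=0$ on $\cH_0$. For $j\ge1$ and $\Omega\in\Sym^{r+j}$, let $I_j\Omega=\la P_j,\Omega\ra\in\cH_r$. Then
$$ JI_j=I_{j+1},\qquad \|I_j\|\le5^j,\qquad I_j^*F=\Sym c_j(F). $$

\begin{theorem}[{\cite[Section 1.2]{BK}}]\label{thmBK}
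For regular $\mu\in\cC_n$ we have $\|J\|^2\le24$, and
$$ J^*J\le g_a(JJ^*+I_1I_1^*),\qquad\text{where } g_a(t)=\frac{t}{1+at}. $$
\end{theorem}

Put $B_d=\sum_{j=1}^dI_jI_j^*$. This operator preserves the rank, and its range consists of polynomials of degree at most $d$. Let $\Lambda$ be the infimum of all $\Lambda'$ for which there exist $d$ and $Y$ such that
$$ JJ^*\le\Lambda'+YB_d $$
for all regular measures in all dimensions. Thus $\Lambda\le24$.

\begin{proposition}\label{four}
$\Lambda\le4$.
\end{proposition}

Suppose that $\Lambda>4$. Fix $\sigma_*\in(1/\Lambda,1/4)$, and let $c_*,d_*,k_*$ be given by Proposition \ref{twist}. Let $0<\eps<1/100$ be small in terms of $\Lambda,\sigma_*,c_*$ and $d_*$. In particular we require that $t:=(\Lambda-2\eps)^{-1/2}$ satisfies $t^2\le\sigma_*$. By the definition of $\Lambda$ and Theorem \ref{thmBK}, there are $d\ge \max(d_*,1)$ and $Y\ge1$ such that, with $B=B_d$,
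\begin{equation}\label{upper}
J^*J\le JJ^*+I_1I_1^*\le\Lambda+\eps+YB
\end{equation}
for all regular measures. We damp the polynomials of low degree by setting
$$ \tilde J=(1+YB)^{-1}J . $$
Constants denoted by $C_1$ may depend on all of the parameters chosen so far, but not on $n$ or $\mu$.

Let $F_0=I_i\Omega$, where $1\le i\le d$ and $|\Omega|=1$, and let $F_j=\tilde J^jF_0$. Then $\|F_j\|\le5^{d+j}$ and $F_j=JF_{j-1}-YBF_j$. By induction,
\begin{equation}\label{coeff}
F_j=\sum_{l=1}^{d+j}I_l\Omega_l\qquad\text{with}\qquad\sum_l|\Omega_l|\le C_15^j .
\end{equation}

\begin{lemma}\label{growth}
There is $k_0$, independent of $n$ and $\mu$, with the following property. If $k\ge k_0$ and $F_0\in\cH_r$ with $r\ge e^{\sqrt k}$, then $\|F_k\|^2\le(\Lambda-\eps)^k$.
\end{lemma}

\begin{proof}
Suppose that this fails for some large $k$. Put
$$ e_j=\|F_j\|^2+Y\la BF_j,F_j\ra,\qquad \eta_j=Y\la BF_j,F_j\ra+\|JF_{j-1}-F_j\|^2,\qquad E=\sum_{j=0}^kt^{2j}e_j . $$
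Since $JF_{j-1}=(1+YB)F_j$, inequality (\ref{upper}) gives
$$ e_j+\eta_j=\|JF_{j-1}\|^2\le(\Lambda+\eps)e_{j-1}. $$
We have $e_0\le C_1$ and $E\ge\big((\Lambda-\eps)/(\Lambda-2\eps)\big)^k$. So $e_0\le\eps E$ and $E\ge1$ for large $k$. Multiply the last display by $t^{2j}$ and sum over $1\le j\le k$. As $t^2(\Lambda+\eps)\le1+\eps$, we get
$$ t^{2k}e_k+\sum_{j=1}^kt^{2j}\eta_j\le e_0+\eps E\le2\eps E . $$

Let $F=\sum_{j=0}^kt^jF_j$ and $G=tJF$. The summands of $F$ have distinct ranks, and
$$ G-F=-F_0+\sum_{j=1}^kt^j(JF_{j-1}-F_j)+t^{k+1}JF_k . $$
Therefore
$$ (1-3\eps)E\le\|F\|^2\le E,\qquad \la BF,F\ra\le3\eps E,\qquad \|G-F\|^2\le4\eps E . $$
In particular $E/2\le\|G\|^2\le2E$.

We regard $G$ as an $\cF$-valued polynomial, with $h=t^2/r\le e^{-\sqrt k}$. Its degree is at most $d+k+1\le2k$, and its levels lie between $r-k-1$ and $r-1$. Since $\nabla G=tF$ as tensors,
$$ \|\cT G\|=\|tF-\sqrt N\,G\|\le t\|F-G\|+\frac{k+1}{r}\|G\| . $$
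Next, $S_0G=0$, and (\ref{create}) gives $|S_jG|\le|I_j^*G|$ for $1\le j\le d_*$. Hence
$$ \sum_{j=0}^{d_*}|S_jG|^2\le2\la BF,F\ra+2\|B_{d_*}\|\,\|G-F\|^2\le C\,25^{d_*}\eps E . $$
Finally, $\sum_j|m_j(G)|^2\le C_1^k$ by (\ref{coeff}). Proposition \ref{twist} now shows that $c_*\le C\,25^{d_*}\eps$ when $k$ is large. This is false if $\eps$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
The iteration below is that of \cite{BK}, with $\tilde J$ in place of $J$. Let $p_0$ and $Y'$ be large numbers, to be chosen. By the definition of $\Lambda$, there are a regular measure and a unit vector $f_0\in\cH$ such that
$$ \|J^*f_0\|^2>\Lambda-\eps/4+Y'\la B_{d+p_0}f_0,f_0\ra . $$
Since $JJ^*$ and $B_{d+p_0}$ preserve the rank, we may assume that $f_0$ has a single rank. Note that $\la B_{d+p_0}f_0,f_0\ra\le24/Y'$. Put
$$ f_p=(\tilde J^*)^pf_0,\qquad \rho_p=\frac{\|f_p\|^2}{\|f_{p-1}\|^2}\le24,\qquad \beta_p=\frac{\|B^{1/2}f_p\|}{\|f_p\|}. $$
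The induction below will show that no $f_p$ vanishes.

For any $f\in\cH$ we have $\|J^*f-\tilde J^*f\|\le5Y\|Bf\|$. Hence
$$ \|J^*f\|^2+|I_1^*f|^2\le\|\tilde J^*f\|^2+C_2\|f\|\,\|B^{1/2}f\|, $$
where $C_2$ depends only on $d$ and $Y$. In particular $\rho_1\ge\Lambda-\eps/4-C_2\beta_0$. For $p\ge1$ we have $\|f_p\|^2=\la f_{p-1},\tilde Jf_p\ra\le\|f_{p-1}\|\,\|Jf_p\|$. Theorem \ref{thmBK} and Jensen's inequality for the concave function $g_a$ give
$$ \rho_p\le\frac{\|Jf_p\|^2}{\|f_p\|^2}\le g_a(\rho_{p+1}+C_2\beta_p). $$
Thus $\rho_{p+1}\ge\rho_p+a\rho_p^2-C_2\beta_p$. Summing these inequalities,
\begin{equation}\label{rec}
\rho_{p+1}\ge\Lambda-\frac\eps4-C_2\sum_{q=0}^p\beta_q+a\sum_{q=1}^p\rho_q^2 .
\end{equation}

Assume that $\rho_1,\dots,\rho_p\ge\Lambda-\eps/2$. We bound $\beta_q$ for $q\le p$, using that $\|B^{1/2}f_q\|^2=\sum_{i\le d}|I_i^*f_q|^2$ and that, for $0\le k\le q$,
$$ \la I_i\Omega,f_q\ra=\la\tilde J^kI_i\Omega,f_{q-k}\ra . $$
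If $q>p_0$, take $k=\lfloor\log^2q\rfloor$. The rank of $f_q$ is at least $q\ge e^{\sqrt k}$, and $k_0\le k\le q$ when $p_0$ is large. Lemma \ref{growth} gives
$$ \beta_q^2\le d\Big(\frac{\Lambda-\eps}{\Lambda-\eps/2}\Big)^{\lfloor\log^2q\rfloor}. $$
The resulting bounds on $\beta_q$ are summable. Choose $p_0$ so that their sum over $q>p_0$ is at most $\eps/(8C_2)$. If $q\le p_0$, take $k=q$. By (\ref{coeff}), and since $\|f_q\|\ge1$, we get $\beta_q\le C_15^{p_0}/\sqrt{Y'}$. Choose $Y'$ so that the sum of these bounds over $0\le q\le p_0$ is at most $\eps/(8C_2)$.

Neither choice depends on $p$, on the measure or on $f_0$. Now (\ref{rec}) gives $\rho_{p+1}\ge\Lambda-\eps/2+ap$. By induction this holds for every $p\ge0$, which contradicts $\rho_{p+1}\le24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{four} there are $d$ and $Y$ such that $JJ^*+I_1I_1^*\le4+\eps+YB_d$ for all regular measures. Let $\mu$ be regular, let $f\in C_c^\infty(\RR^n)$, and put $v=\int\nabla f\,d\mu$. Then
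$$ f-\int f\,d\mu=I_1v+J(\nabla f-v),\qquad |v|^2+\|\nabla f-v\|^2=\|\nabla f\|^2 . $$
By the Cauchy--Schwarz inequality, for every $g\in L^2(\mu)$,
$$ \Cov_\mu(f,g)^2\le\|\nabla f\|^2\Big[(4+\eps)\Var_\mu(g)+Y\sum_{j=1}^d|c_j(g)|^2\Big]. $$
When $g$ is a polynomial, both sides are weakly continuous on $\cC_n$, so the inequality holds for all $\mu\in\cC_n$. Polynomials are dense in $L^2(\mu)$, because $\mu$ has an exponential moment. Also $C_c^\infty(\RR^n)$ is dense in $H^1(\mu)$, by \cite[Appendix]{BaK}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p$ be the orthogonal projection of $f$ onto the polynomials of degree at most $d$, and let $g=f-p$. Then $c_j(g)=0$ for $0\le j\le d$. By Theorem \ref{thm2},
$$ \|g\|^2=\int fg\,d\mu\le\sqrt{4+\eps}\,\|g\|\,\|\nabla f\| , $$
which is the desired inequality.

For optimality, let $\mu$ be the product of $n$ centered exponential laws, each with density $e^{-x-1}$ on $[-1,\infty)$. Let $f_s(x)=s^{-1/2}e^{x_1/2}\phi(x_1/s)$, where $0\ne\phi\in C_c^\infty((1,2))$. The norm $\|f_s\|$ does not depend on $s>0$. As $s\to\infty$, we have $\|\nabla f_s\|^2/\|f_s\|^2\to1/4$, and $f_s\to0$ weakly in $L^2(\mu)$. The projection of $f_s$ onto any fixed finite-dimensional subspace thus tends to zero, and no constant below $4$ is possible.
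\end{proof}

\section{Remarks}

Klartag \cite[Section 2]{Kl} observed that the KLS bound holds whenever the first eigenfunction is correlated with a linear function. Theorem \ref{thm2} gives a statement in the opposite direction, with the optimal threshold. Suppose that $f$ is a normalized eigenfunction of the Laplacian of $\mu\in\cC_n$, with eigenvalue $0<\lambda\le1/(4+2\eps)$. Then $\|f\|_{H^{-1}(\mu)}^2=1/\lambda$, and therefore
$$ \sum_{j=1}^d\Big|\int fP_j\,d\mu\Big|^2\ge\frac{\eps}{Y}. $$
So every eigenvalue that stays below $1/4$ is visible to polynomials of bounded degree, uniformly in the dimension.

\medskip
The bounds $25$ and $24$ from \cite{BK} enter only as starting points, and any universal constants would serve after the obvious changes of parameters. The final value comes from Lemma \ref{flip}, through the factor $1-2\sqrt\sigma$ in (\ref{ode}).

\medskip
Our argument gives no useful bound on $d(\eps)$, since Section \ref{sec3} works near the infimum $\Lambda$. It also does not determine the sharp value of $C_P$. The operators $Z_a$ behave like a vector only on tensors of high rank, whereas the polynomials of low degree meet the iteration in its first few steps, when the rank is small. Whether one may take $\eps=0$ and $d=1$ in Theorem \ref{thm1}, and whether $C_P\le5$ on $\cC_n$, remain open.

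\section{Appendix}

\begin{proof}[Proof of Lemma \ref{flip}]
By approximation we may assume that $\mu$ is regular. In an eigenbasis of $U$, the sum equals $\sum_{a,b,c}u_bu_cK_{abc}^2$. Hence we may also assume that $U\ge0$.

We use the moment map of Cordero-Erausquin and Klartag \cite{CEK}, and the following facts from \cite[Sections 2 and 3]{Mil}. There is a probability measure $\nu=e^{-\varphi}dz$ such that $T=\nabla\varphi$ pushes $\nu$ forward to $\mu$. The matrix $H=\nabla^2\varphi$ is smooth and lies between two positive multiples of the identity. Write $\EE$ for integration against $\nu$. Let $L\ge0$ be the weighted Laplacian of $\nu$ for the Riemannian metric $H$, and let $D_c$ denote the derivatives along an orthonormal frame. Then
$$ \EE H=\mathrm{Id},\qquad \Var_\nu(u)\le\EE\sum_c(D_cu)^2,\qquad H-LH\ge\sum_c(D_cH)H^{-1}(D_cH). $$

Let $F=U^{1/2}HU^{1/2}$, $\tilde U=H^{1/2}UH^{1/2}$ and $A_c=H^{-1/2}(D_cH)H^{-1/2}$. Since $UHU\ge0$,
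$$ |F|^2-\la F,LF\ra=\Tr\big(UHU(H-LH)\big)\ge\sum_c\Tr(\tilde U^2A_c^2)\ge\sum_c\Tr(\tilde UA_c\tilde UA_c)=|DF|^2 . $$
Thus $-\frac12L|F|^2\ge2|DF|^2-|F|^2$. We integrate this against squares of standard cutoff functions. Since $F$ is bounded and $L$ is uniformly elliptic, in the limit we obtain
$$ 2\,\EE|DF|^2\le\EE|F|^2\le|U|^2+\EE|DF|^2 . $$
Hence $\EE|F-U|^2\le\EE|DF|^2\le|U|^2$.

Integration by parts gives $K_{abc}=\EE[H_{ab}T_c]+\EE[H_{ac}T_b]$. Permuting the indices shows that $\EE[T_aH]=K_a/2$. The functions $T_a$ are centered and orthonormal, so Bessel's inequality yields
$$ \sum_a\Tr(K_aUK_aU)=4\sum_a\big|\EE[T_aF]\big|^2\le4\,\EE|F-U|^2\le4|U|^2 . \qedhere $$
\end{proof}

\begin{proof}[Proof of Lemma \ref{depth}]
For a polynomial $F$ put $[F]=\sum_j5^j|m_j(F)|$. By (\ref{appell}), $5^j\|\nabla^jF\|\le[F]$ for every $j\ge0$. By the Leibniz rule, Bessel's inequality and (\ref{Kbounds}),
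$$ |m_j(K(x)F)|\le\Big|\sum_aK_a\int x_a\nabla^jF\,d\mu\Big|+Cj\,|m_{j-1}(F)|\le C\|\nabla^jF\|+Cj\,|m_{j-1}(F)| . $$
Therefore $[K(x)F]\le C(1+\deg F)[F]$. Apply this $D$ times, starting from $[H]\le2\cdot50^D$. We obtain
$$ \|K(x)^DH\|\le[K(x)^DH]\le(CD)^D . $$
Multiplication by $K(x)$ is a self-adjoint operator, so H\"older's inequality gives
$$ \|K(x)H\|\le\|H\|^{1-1/D}\,\|K(x)^DH\|^{1/D}\le CD . \qedhere $$
\end{proof}

\end{document}
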